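\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{example}{\textbf{Example}}
\newtheorem{lemma}{\textbf{Lemma}}

\begin{document}

\title{The Functional Equation for Casselman's Basis\\
and the Long Weyl Group Element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The Casselman basis of Iwahori fixed vectors in an unramified principal
  series is described by a matrix $(m_{u,v})$ of rational functions. Bump and
  Nakasuji proved that $m_{u,v}$ has a functional equation under
  $q\mapsto q^{-1}$ whenever the inverse Kazhdan-Lusztig polynomial $Q_{u,v}$
  is $1$. We give a short proof by showing that $m_{u,v}$ is then, up to a
  power of $q$, the top coefficient of a product of two self-dual elements of
  the Hecke algebra. Neither R-polynomials nor M\"obius inversion are
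  required. We also recover their functional equation for arbitrary $u$ and
  $v$, and we show that the condition $Q_{u,v}=1$ is necessary.
\end{abstract}

\section{Statement of Results}

This section contains the theorems of Bump and Nakasuji~\cite{BN2} that are to
be proved, and a comparison of methods. Their proofs occupy
Section~\ref{proofs}, and Section~\ref{conversesec} adds a converse.

Let $G$ be a split reductive group over a nonarchimedean local field whose
residue field has $q$ elements. Fix a Borel subgroup $B=TU$ and the
corresponding Iwahori subgroup $J$. We write $\hat T$ for the dual torus,
$\Phi$ for the root system of the dual group and $W$ for the Weyl group, with
length function $l$, Bruhat order $\leqslant$ and long element $w_0$. A point
$\mathbf{z}\in\hat T(\mathbb{C})$ determines an unramified principal series
$V_{\mathbf{z}}$, and for $\mathbf{z}$ in general position there are the
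standard intertwining operators
$\mathcal{A}_v:V_{\mathbf{z}}\to V_{v\mathbf{z}}$. The \textit{Casselman basis}
$\{f_v\}$ of $V_{\mathbf{z}}^J$, introduced in~\cite{Casselman}, is the basis
dual to the functionals $f\mapsto\mathcal{A}_vf(1)$.

Let $\phi_x\in V_{\mathbf{z}}^J$ be supported on $Bx^{-1}J$, with value $1$ at
$x^{-1}$. (This is the indexing that matches the Hecke algebra model
in~\cite{BN1}; compare~\cite{NN}.) The numbers
\[ m_{u,v}=m_{u,v}(\mathbf{z})=\sum_{x\geqslant u}\mathcal{A}_v\phi_x(1) \]
are the coordinates of $\sum_{x\geqslant u}\phi_x$ in the Casselman basis. They
are rational in $q$ and $\mathbf{z}$, and from now on $q$ is a variable. A bar
means that $q$ is inverted while $\mathbf{z}$ is left alone. We put
$q_w=q^{l(w)}$ and $\varepsilon_w=(-1)^{l(w)}$. Finally, $P_{u,v}$ is the
Kazhdan-Lusztig polynomial~\cite{KL} and $Q_{u,v}=P_{w_0v,w_0u}$.

Our main object is the following result, which holds for every root system.

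\begin{theorem}[\cite{BN2}, Theorem~1]
  \label{main}
  If $Q_{u,v}=1$, then
  \begin{equation}
    \label{fe}
    \overline{m_{u,v}}(\mathbf{z})=q_vq_u^{-1}\,m_{u,v}(\mathbf{z}^{-1}).
  \end{equation}
\end{theorem}

The proof in~\cite{BN2} starts with the element $\mu_{\mathbf{z}}(v)$ of the
Hecke algebra that models $\mathcal{A}_v$, and finds how each of its
coefficients transforms under the Kazhdan-Lusztig involution. The involution
mixes these coefficients by the matrix of R-polynomials. The mixing is then
undone by an identity between the $Q$'s and the $R$'s, together with two
applications of Verma's formula for the M\"obius function of $W$.

There is one coefficient that the involution does not mix with the others,
namely that of $T_{w_0}$. We will see that multiplying $\mu_{\mathbf{z}}(v)$ by
the Kazhdan-Lusztig element of $w_0u$ moves $m_{u,v}$ into this position. Both
factors are self-dual up to a power of $q$, and (\ref{fe}) follows at once. No
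R-polynomial occurs in the argument, and no matrix is inverted.

Beyond the definition of the $P_{u,v}$, the proof uses one standard property of
them. This is \textit{monotonicity} (Irving~\cite{Irving}, Braden and
MacPherson~\cite{BM}): if $x\leqslant y\leqslant w$, then $P_{x,w}-P_{y,w}$ has
nonnegative coefficients. Thus, coefficient by coefficient,
\begin{equation}
  \label{mono}
  1=Q_{u,u}\leqslant Q_{u,x}\leqslant Q_{u,v}\qquad(u\leqslant x\leqslant v).
\end{equation}
Its only role in Theorem~\ref{main} is to restate the hypothesis as $Q_{u,x}=1$
for all $u\leqslant x\leqslant v$. The proof in~\cite{BN2} makes the same
restatement.

The ingredients have earlier sources. The self-duality of $\mu_{\mathbf{z}}(v)$
was observed in~\cite{BN2}, and the symmetry (\ref{nfe}) below is equivalent to
Proposition~2 there. Both are proved here. Pairing two elements through the
coefficient of $T_{w_0}$ is an idea of Lascoux, Leclerc and Thibon~\cite{LLT}.
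Nakasuji and Naruse~\cite{NN} used it to invert the matrix $(m_{u,v})$, a result
that we do not revisit. That multiplication by $T_{w_0}$ turns Kazhdan-Lusztig
elements into dual ones is classical; see Lusztig~\cite{Lusztig}, Chapter~11.
There is also a geometric counterpart. Aluffi, Mihalcea, Sch\"urmann and
Su~\cite{AMSS} express $m_{u,v}$ by localizations of motivic Chern classes, and
Lenart, Su, Zainoulline and Zhong~\cite{LSZZ} use mixed Hodge modules to show
that the Kazhdan-Lusztig classes in equivariant K-theory are invariant under
Serre duality. What we contribute is the formula (\ref{top}) and its use.

The same formula yields the functional equation with no hypothesis on $Q_{u,v}$.

\begin{theorem}[\cite{BN2}, Theorem~4]
  \label{general}
  For all $u\leqslant v$,
  \[ \overline{m_{u,v}}(\mathbf{z})=q_vq_u^{-1}
     \sum_{u\leqslant w\leqslant v}c_{u,w}\,m_{w,v}(\mathbf{z}^{-1}), \]
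  where
  \[ c_{u,w}=\sum_{u\leqslant x\leqslant y\leqslant t\leqslant w}
     q_u\,\varepsilon_x\varepsilon_yP_{x,y}\,q_y^{-1}\,\overline{Q_{y,t}}\,
     \varepsilon_t\varepsilon_w. \]
\end{theorem}

The deformed R-polynomials of~\cite{BN2} are not needed for either theorem.
Their description takes only a few more lines, so we include it. A recursion of
this kind also appears in~\cite{NN}.

\begin{theorem}[\cite{BN2}, Theorems~2 and~3]
  \label{deformed}
  There are polynomials $r_{u,v}$ in $q$, with coefficients rational in
  $\mathbf{z}$, such that $r_{v,v}=1$, $r_{u,v}=0$ unless $u\leqslant v$, and
  \begin{equation}
    \label{mr}
    m_{u,v}=\sum_{u\leqslant x\leqslant v}\overline{r_{x,v}},\qquad
    r_{u,v}=\sum_{u\leqslant x\leqslant v}
    \varepsilon_u\varepsilon_x\overline{m_{x,v}}.
  \end{equation}
  If $s=s_\alpha$ is a simple reflection with $sv<v$, and
  $\zeta=\mathbf{z}^{-v^{-1}\alpha}$, then
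  \begin{equation}
    \label{rec}
    r_{u,v}=\begin{cases}
      \dfrac{1-q}{1-\zeta}\,r_{u,sv}+r_{su,sv}&\text{if $su<u$,}\\[3mm]
      \dfrac{(1-q)\zeta}{1-\zeta}\,r_{u,sv}+q\,r_{su,sv}&\text{if $su>u$.}
    \end{cases}
  \end{equation}
  When $\mathbf{z}^\beta\to\infty$ for every positive root $\beta$, the limit of
  $r_{u,v}$ is the polynomial $R_{u,v}$ of~\cite{KL}.
\end{theorem}

\section{\label{proofs}Proofs}

We work in the Hecke algebra $\mathcal{H}$ of $W$ over the field of rational
functions of $q$ and $\mathbf{z}$. It has the basis $T_w$, with $T_xT_y=T_{xy}$
when lengths add and $T_s^2=(q-1)T_s+q$ for simple reflections $s$. Let
$\Lambda(h)$ be the coefficient of $T_1$ in $h$. This is the usual trace, and
\begin{equation}
  \label{trace}
  \Lambda(T_xT_y)=q_x\,\delta_{x^{-1},y}.
\end{equation}
To see this, define a bilinear form by $\langle T_x,T_y\rangle=q_x\delta_{x,y}$.
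If $sw>w$, left multiplication by $T_s$ preserves the span of $T_w$ and
$T_{sw}$, and
$\langle T_sT_w,T_{sw}\rangle=qq_w=\langle T_w,T_sT_{sw}\rangle$. It is
therefore self-adjoint, and
$\Lambda(T_xT_y)=\langle1,T_xT_y\rangle=\langle T_{x^{-1}},T_y\rangle$.

Like~\cite{BN2}, we start from Rogawski's model~\cite{Rogawski} of the
intertwining operators, as given in Section~4 of~\cite{BN1}. Let
$v=s_k\cdots s_1$ be a reduced expression with $s_i=s_{\alpha_i}$, and let
$\beta_i$ be the positive root $s_1\cdots s_{i-1}\alpha_i$. The element
\begin{equation}
  \label{mu}
  \mu_{\mathbf{z}}(v)=Y_{s_1}(\mathbf{z}^{\beta_1})\cdots
  Y_{s_k}(\mathbf{z}^{\beta_k}),\qquad
  Y_s(\zeta)=q^{-1}T_s+(1-q^{-1})\frac{\zeta}{1-\zeta},
\end{equation}
depends only on $v$, and
\begin{equation}
  \label{model}
  m_{u,v}=\sum_{x\geqslant u}a_{x,v},\qquad\text{where}\quad
  a_{x,v}=\Lambda\bigl(T_x\,\mu_{\mathbf{z}}(v)\bigr).
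\end{equation}
By the subword property, the product (\ref{mu}) involves only the $T_{y^{-1}}$
with $y\leqslant v$. So by (\ref{trace}), $a_{x,v}=0$ unless $x\leqslant v$.

Let $h\mapsto h^*$ be the Kazhdan-Lusztig involution, extended so that it also
inverts $\mathbf{z}$. It is the ring automorphism of $\mathcal{H}$ with
$T_w^*=T_{w^{-1}}^{-1}$ that acts on scalars by
$f^*(\mathbf{z})=\overline{f}(\mathbf{z}^{-1})$. In this notation (\ref{fe}) says
that $m_{u,v}^*=q_vq_u^{-1}m_{u,v}$. Define
\[ E_w=\sum_{y\leqslant w}\overline{P_{y,w}}\;T_y^*,\qquad
   \tau(h)=\Lambda(T_{w_0}h). \]
By (\ref{trace}), $\tau(h)$ is $q_{w_0}$ times the coefficient of $T_{w_0}$
in~$h$.

\begin{lemma}
  \label{dual}
  We have $\;\mu_{\mathbf{z}}(v)^*=q_v\,\mu_{\mathbf{z}}(v)$,
  $\;E_w^*=q_wE_w\;$ and $\;\tau(h)^*=q_{w_0}^{-1}\,\tau(h^*)$.
\end{lemma}

\begin{proof}
  From $qT_s^*=T_s+1-q$ we get
  \[ Y_s(\mathbf{z}^\beta)^*=T_s+1-q+\frac{q-1}{1-\mathbf{z}^\beta}
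     =q\,Y_s(\mathbf{z}^\beta), \]
  which gives the first identity. The second is the defining property of the
  $P_{y,w}$: the element $C'_w=q_w^{-1/2}\sum_yP_{y,w}T_y$ is fixed by the
  involution (\cite{KL}, Theorem~1.1 and (1.1.c)). For the third, note that
  $T_w^*$ is $q_w^{-1}T_w$ plus terms of smaller length. So if $c$ is the
  coefficient of $T_{w_0}$ in $h$, then $\tau(h)=q_{w_0}c$ and $\tau(h^*)=c^*$.
\end{proof}

\begin{proposition}
  \label{topprop}
  Let $n_{u,v}=\sum_{u\leqslant x\leqslant v}\overline{Q_{u,x}}\,a_{x,v}$. Then
  \begin{equation}
    \label{top}
    n_{u,v}=\tau\bigl(E_{w_0u}\,\mu_{\mathbf{z}}(v)\bigr),
  \end{equation}
  and consequently
  \begin{equation}
    \label{nfe}
    n_{u,v}^*=q_vq_u^{-1}\,n_{u,v}.
  \end{equation}
\end{proposition}

\begin{proof}
  Lengths add in the product $x\cdot x^{-1}w_0=w_0$, so
  $T_{w_0}T_{w_0x}^*=T_{w_0}T_{x^{-1}w_0}^{-1}=T_x$. Substituting $y=w_0x$ in the
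  definition of $E_{w_0u}$, we obtain
  \[ T_{w_0}E_{w_0u}=\sum_{x\geqslant u}\overline{Q_{u,x}}\;T_x. \]
  Multiply on the right by $\mu_{\mathbf{z}}(v)$ and apply $\Lambda$ to get
  (\ref{top}). By Lemma~\ref{dual}, the involution multiplies the right side of
  (\ref{top}) by $q_{w_0}^{-1}\,q_{w_0u}\,q_v=q_vq_u^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By (\ref{mono}), $Q_{u,x}=1$ for all $u\leqslant x\leqslant v$. Hence
  $m_{u,v}=n_{u,v}$, and (\ref{nfe}) is the assertion.
\end{proof}

For Theorem~\ref{general} we regard doubly indexed families as matrices with rows
and columns labeled by $W$. Let $Q=(Q_{x,y})$, and let $Z$ have entries $1$ for
$x\leqslant y$ and $0$ elsewhere. For $x\leqslant y$ their inverses have the
entries
\begin{equation}
  \label{inverses}
  (Q^{-1})_{x,y}=\varepsilon_x\varepsilon_yP_{x,y},\qquad
  (Z^{-1})_{x,y}=\varepsilon_x\varepsilon_y,
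\end{equation}
by Theorem~3.1 of~\cite{KL} and by Verma's theorem~\cite{Verma,Stembridge}. The
other entries vanish. In the next proof these formulas serve only to write out
the constants $c_{u,w}$.

\begin{proof}[Proof of Theorem~\ref{general}]
  Put $A=(a_{x,v})$, $M=(m_{u,v})$ and $D=\operatorname{diag}(q_w)$. Then
  (\ref{model}) and (\ref{nfe}) read $M=ZA$ and $QA^*=D^{-1}\overline{Q}AD$, the
  involutions being applied entry by entry. Eliminating $A$ gives
  \[ M^*=D^{-1}\bigl(DZQ^{-1}D^{-1}\overline{Q}Z^{-1}\bigr)MD. \]
  By (\ref{inverses}) the matrix in parentheses is $(c_{u,w})$. Take the $(u,v)$
  entry and replace $\mathbf{z}$ by $\mathbf{z}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deformed}]
  Set $r_{u,v}=\overline{a_{u,v}}$. We know that this vanishes unless
  $u\leqslant v$, and $r_{v,v}=1$ because $T_{v^{-1}}$ has coefficient $q_v^{-1}$
  in (\ref{mu}). The equations (\ref{mr}) are $M=ZA$ and
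  $\overline{A}=Z^{-1}\overline{M}$.

  If $sv<v$, then $\mu_{\mathbf{z}}(v)=\mu_{\mathbf{z}}(sv)Y_s(\zeta)$. Since
  $\Lambda(hh')=\Lambda(h'h)$ by (\ref{trace}), we have
  $a_{u,v}=\Lambda\bigl(Y_s(\zeta)T_u\,\mu_{\mathbf{z}}(sv)\bigr)$. Now
  \[ Y_s(\zeta)T_u=\begin{cases}
       \dfrac{1-q^{-1}}{1-\zeta}\,T_u+T_{su}&\text{if $su<u$,}\\[3mm]
       \dfrac{(1-q^{-1})\zeta}{1-\zeta}\,T_u+q^{-1}T_{su}&\text{if $su>u$,}
     \end{cases} \]
  and inverting $q$ gives (\ref{rec}). By induction on $l(v)$, the $r_{u,v}$ are
  polynomials in $q$. The root $-v^{-1}\alpha$ is positive, so $\zeta\to\infty$
  in the stated limit, and the two fractions in (\ref{rec}) tend to $0$ and
  $q-1$. The limiting recursion, with the initial values $r_{u,1}=\delta_{u,1}$,
  is the one that determines the $R_{u,v}$ (\cite{KL}, Section~2).
\end{proof}

\section{\label{conversesec}Necessity of the condition $Q_{u,v}=1$}

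Proposition~\ref{topprop} also shows that the hypothesis of Theorem~\ref{main}
cannot be weakened. We do not know an earlier reference for this.

\begin{theorem}
  \label{converse}
  Let $u\leqslant v$. If (\ref{fe}) holds, then $Q_{u,v}=1$.
\end{theorem}

We will compare leading terms at $\mathbf{z}=1$. Let $\operatorname{ht}(\beta)$
be the height of a root $\beta$, and choose a one-parameter subgroup
$\mathbf{z}(t)$ of $\hat T(\mathbb{C})$ such that
$\mathbf{z}(t)^\beta=e^{-t\operatorname{ht}(\beta)}$ for all $\beta\in\Phi$. The
numbers in the next lemma are specializations of the equivariant multiplicities
of Schubert varieties; compare Kumar~\cite{Kumar} and Billey~\cite{Billey}.

\begin{lemma}
  \label{pole}
  If $x\leqslant v$, there is a rational number $e_{x,v}>0$ such that
  \[ \lim_{t\to0}\;t^{l(v)-l(x)}\,a_{x,v}(\mathbf{z}(t))
     =(1-q^{-1})^{l(v)-l(x)}\,e_{x,v}. \]
\end{lemma}

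\begin{proof}
  Expand (\ref{mu}) as a sum over subsets $I\subseteq\{1,\dots,k\}$, taking
  $q^{-1}T_{s_i}$ from the $i$-th factor if $i\in I$ and the scalar term
  otherwise. That scalar has a simple pole at $t=0$, with residue
  $(1-q^{-1})/\operatorname{ht}(\beta_i)$. The term indexed by $I$ can involve
  $T_{x^{-1}}$ only if $|I|\geqslant l(x)$, and it disappears in the limit if
  $|I|>l(x)$. If $|I|=l(x)$, it involves $T_{x^{-1}}$ exactly when
  $(s_i)_{i\in I}$ is a reduced word for $x^{-1}$. By (\ref{trace}) the formula
  holds with
  \[ e_{x,v}=\sum_I\;\prod_{i\notin I}\frac1{\operatorname{ht}(\beta_i)}, \]
  summed over these reduced subwords. There is at least one, since
  $x\leqslant v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
  By (\ref{fe}) and (\ref{nfe}), the difference
  \[ d=n_{u,v}-m_{u,v}
      =\sum_{u\leqslant x\leqslant v}\bigl(\overline{Q_{u,x}}-1\bigr)a_{x,v} \]
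  satisfies $d^*=q_vq_u^{-1}d$. Suppose that $Q_{u,v}\neq1$. Let $p$ be the least
  length of an element $x$ with $u\leqslant x\leqslant v$ and $Q_{u,x}\neq1$, so
  that $p>l(u)$. Put $j=l(v)-p$ and
  \[ f=\sum_{\substack{u\leqslant x\leqslant v\\ l(x)=p}}e_{x,v}\,(Q_{u,x}-1). \]
  By (\ref{mono}) there is no cancellation in this sum, so $f\neq0$. Since
  $d^*(\mathbf{z}(t))=\overline{d}(\mathbf{z}(-t))$, Lemma~\ref{pole} gives
  \[ \lim_{t\to0}t^jd(\mathbf{z}(t))=(1-q^{-1})^j\,\overline{f},\qquad
     \lim_{t\to0}t^jd^*(\mathbf{z}(t))=(q-1)^jf. \]
  Therefore $f=q^{p-l(u)}\overline{f}$. But the degree bound in the definition of
  the Kazhdan-Lusztig polynomials gives $\deg f<\frac12(p-l(u))$. Thus $f$ and
  $q^{p-l(u)}\overline{f}$ have no power of $q$ in common, a contradiction.
\end{proof}

\begin{example}
  In type $A_3$ take $u=s_2$ and $v=s_2s_1s_3s_2$, with the usual numbering of
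  the simple reflections. Here $Q_{u,v}=1+q$, while $Q_{u,x}=1$ for
  $u\leqslant x<v$. So $n_{u,v}=m_{u,v}+q^{-1}$, and (\ref{nfe}) becomes
  \[ m_{u,v}^*=q^3\bigl(m_{u,v}+q^{-1}-q^{-2}\bigr). \]
  The correction term agrees with the value $c_{u,v}=q^{-1}-q^{-2}$ in Figure~1
  of~\cite{BN2}.
\end{example}

\end{document}
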